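\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
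\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\title[Pluripotential rigidity]{The pluripotential homotopy type determines submanifolds of general type of complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact Riemann surface of genus at least two is determined, up to biholomorphism, by the pluripotential quasi-isomorphism class of its algebra of forms. More generally, a positive-dimensional submanifold of a complex torus is determined in this way among all compact complex manifolds if and only if it is of general type. No integral or rational structure is needed. We also reconstruct holomorphic maps onto such varieties from morphisms in the pluripotential homotopy category, and we show that the real mixed Hodge structure on the unipotent fundamental group determines a curve of genus at least two. Finally, we prove that strongly formal compact K\"ahler manifolds have surjective Albanese map.
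\end{abstract}

\maketitle

\section*{Introduction}

By the formality theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, the real homotopy type of a compact K\"ahler manifold contains no more information than its cohomology ring. Pluripotential homotopy theory, developed by Stelzig \cite{Ste}, studies a finer invariant of a complex manifold $X$. This is the commutative bigraded bidifferential algebra (cbba) $A_X$ of forms, taken up to morphisms which are bijective on Bott-Chern and Aeppli cohomology. The question behind the theory is how much of the complex structure survives in this invariant.

At one extreme lie the strongly formal manifolds of \cite{MS}, for which only the bigraded cohomology ring survives. They include complete intersections of dimension at least two \cite{Ste}, smooth complete toric varieties and homogeneous K\"ahler manifolds \cite{PSZ25}, and hyperk\"ahler manifolds \cite{Con}. Rubini \cite{Rub} showed that, for $\ddbar$-manifolds with $b_1=0$, strong formality can be tested below the middle degree, and deduced a Lefschetz theorem for it. On the other hand, Placini, Stelzig and Zoller \cite{PSZ24} found non-zero ABC-Massey products on all curves of genus at least two. There are also families of threefolds along which such a product is a non-constant function \cite{PSZ24,MMS}. Systematic treatments of higher operations and obstructions are given in \cite{Sop,Mag}.

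These results show that the pluripotential homotopy type can vary with the complex structure. To our knowledge, it has not been shown to be a complete invariant for any class of manifolds with moduli. Classical Torelli theorems do not apply, because a cbba carries no lattice. For instance, all complex tori of a given dimension have the same pluripotential homotopy type, and the bigraded cohomology ring of a curve depends only on its genus. We prove that, for a large class of manifolds, the whole complex structure nevertheless survives.

\begin{thmintro}[Theorem \ref{rigidity}]\label{A}
Let $Y$ be a compact connected submanifold of positive dimension of a complex torus. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $Y$ is of general type;
\item every compact complex manifold $X$ with $A_X$ weakly equivalent to $A_Y$ is biholomorphic to $Y$.
\end{enumerate}
In particular, two compact Riemann surfaces of genus at least two have the same pluripotential homotopy type if and only if they are biholomorphic.
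\end{thmintro}

The theorem also applies to smooth ample divisors in abelian varieties, to Fano surfaces of cubic threefolds, and to all submanifolds of products of curves of genus at least two. The same method reconstructs maps. A \emph{weak morphism} $A_Y\dashrightarrow A_X$ is a chain of cbba morphisms whose backward arrows are quasi-isomorphisms.

\begin{thmintro}[Theorem \ref{maps}]\label{B}
Let $X$ and $Y$ be compact K\"ahler manifolds. Let $v:Y\to W$ be a holomorphic map onto a possibly singular subvariety of general type of a complex torus $B$. Let $\varphi:A_Y\dashrightarrow A_X$ be a real weak morphism or a weak equivalence. There is a surjective holomorphic map $u:X\to W$ with $u^*=\varphi\circ v^*$ on $H^\bullet(B)$ if and only if $\varphi$ is injective on $v^*H^\bullet(B)$.
\end{thmintro}

By work of Siu, Beauville and Catanese (see \cite{Cat}), the cohomology ring decides whether a compact K\"ahler manifold maps onto \emph{some} curve of genus at least two. By Theorem \ref{B}, the pluripotential homotopy type decides whether it maps onto a \emph{given} one. The next result is a version of Theorem \ref{A} in classical Hodge theory.

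\begin{thmintro}[Theorem \ref{malcev}]\label{Cc}
A compact Riemann surface of genus at least two is determined by the real unipotent completion of its fundamental group, endowed with its real mixed Hodge structure.
\end{thmintro}

The Torelli theorems of Hain \cite{Hai87} and Pulte \cite{Pul} for the fundamental group use the integral structure. Theorem \ref{Cc} uses only the real one, which is the structure described by Goncharov's Hodge correlators \cite{Gon}. Theorems \ref{B} and \ref{Cc} may be seen as archimedean analogues of Mochizuki's anabelian theorem \cite{Moc}. A different analogue, based on the $\C^*$-action on the pro-algebraic completion, is due to Wang \cite{Wan}.

Our last result extends the computation of \cite{PSZ24} for curves. It shows that strong formality becomes very restrictive without the hypothesis $b_1=0$ of \cite{Rub}.

\begin{thmintro}[Theorem \ref{formal}]\label{D}
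If all triple ABC-Massey products of a compact K\"ahler manifold $X$ vanish, then $H^{\bullet,0}(X)$ is a free module over $\bigwedge H^{1,0}(X)$. In particular, the Albanese map of $X$ is surjective.
\end{thmintro}

Theorems \ref{A}--\ref{Cc} are proved as follows. We twist $\db$ by a variable closed $(0,1)$-form $\beta$ and consider the families $s(\beta)$ of $(m,0)$-forms with $(\db+\beta)s(\beta)=0$. The $L^2$-products of their Taylor coefficients at $\beta=0$ turn out to be homotopy invariants, up to a common factor. By analytic continuation, they determine the families for all $\beta$. The integral lattice is then the set of those $\beta$ at which a certain module has maximal projective dimension. This lattice acts unitarily on the Hilbert space spanned by the families, and the variety is the joint spectrum of the action. The passage from Taylor coefficients to a Hilbert space isometry is modelled on the rigidity theorems of Calabi \cite{Cal} and Cowen--Douglas \cite{CD}. The local structure of the families comes from the generic vanishing theory of Green--Lazarsfeld \cite{GL} and Pareschi--Popa \cite{PP}.

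Section \ref{sec1} collects the background on cbbas, subvarieties of tori and twisted forms. In Section \ref{sec2} we construct the Hilbert space, show that it determines the geometry, and prove its homotopy invariance. The four theorems are deduced in Section \ref{sec3}.

\section{Preliminaries and notation}\label{sec1}

Manifolds are connected and subvarieties are irreducible. For a $\ddbar$-manifold we identify Bott-Chern, Aeppli, Dolbeault and de Rham cohomology. We identify $H^{0,1}$ and $H^{1,0}$ with the spaces of closed forms of these types.

\subsection{Weak morphisms of cbbas}
We follow the conventions of \cite{Ste}; in particular, cbbas need not be bounded. A quasi-isomorphism is a morphism which is bijective on $H_{BC}$ and $H_A$. By \cite[Theorem C]{Ste}, it is then bijective on $H_{\db}$ and $H_\partial$, and a surjective morphism is a quasi-isomorphism if and only if its kernel is a direct sum of squares. Inspecting a single square, one sees that in a direct sum of squares $K$
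\begin{equation}\label{squares}
\text{every $d$-closed element of $K^{p+1,q}\oplus K^{p,q+1}$ lies in $dK^{p,q}$.}
\end{equation}

A weak morphism is a \emph{weak equivalence} if all its arrows are quasi-isomorphisms. It is \emph{real} if all its terms have real structures, preserved by all the arrows. We use the same letter for a weak morphism and for the map it induces in cohomology.

Without changing this map, or losing reality, any weak morphism $A\dashrightarrow A'$ can be replaced by a roof
\begin{equation}\label{roof}
A\xleftarrow{\ \pi\ }M\xrightarrow{\ \rho\ }A',\qquad \pi\text{ a surjective quasi-isomorphism.}
\end{equation}
Indeed, let $C'\leftarrow C$ be a backward arrow. Choose a sum of squares $V$ mapping onto $C'$, and replace the arrow by $C'\leftarrow C\otimes\Lambda V\to C$, where $\Lambda V$ is the free cbba on $V$. Both new arrows are surjective quasi-isomorphisms, because $\Lambda^{\ge1}V$ is a sum of squares. Surjective quasi-isomorphisms are stable under base change, so iterated fibre products give \eqref{roof}.

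\subsection{Subspaces of general type}\label{gentype}
Let $X$ be a compact K\"ahler manifold. The \emph{rank} $\rk U$ of a subspace $U\subseteq H^{0,1}(X)$ is the largest $k$ such that $\bigwedge^kU\to H^{0,k}(X)$ is non-zero. Products of elements of $U$ are harmonic, so this is also the dimension of the space of values of $U$ at a general point of $X$.

\begin{definition}
A subspace $U\neq0$ is \emph{of general type} if all its hyperplanes have rank $\rk U$.
\end{definition}

Passing to a hyperplane lowers the rank by at most one. Hence, if $U$ is of general type,
\begin{equation}\label{codim}
\codim_UT\ge\rk U-\rk T+1\qquad\text{for every subspace }T\subsetneq U.
\end{equation}

By Ueno's theorem \cite[\S10]{Uen}, a subvariety $W$ of positive dimension of a torus $B$ is of general type if and only if the group of translations preserving it is finite. Suppose that $W$ \emph{generates} $B$, that is, it lies in no translate of a proper subtorus. Let $v:X\to W$ be surjective. Then $v^*$ is injective on $H^{0,1}(B)$, and its image $U$ has rank $\dim W$. The hyperplane defined by a constant vector field $\xi$ has smaller rank exactly when $\xi$ is tangent to $W$. Thus $U$ is of general type if and only if $W$ is.

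Divide $\Alb(X)$, and the image of $X$ in it, by the identity component of the stabilizer of this image. We obtain the \emph{Ueno base} $W_X\subseteq B_X$, which is a point or is of general type. Every map from $X$ onto a subvariety of general type of a torus $B$ factors through an affine map $B_X\to B$. We write $U_X\subseteq H^{0,1}(X)$ for the pull-back of $H^{0,1}(B_X)$. It is the intersection of those hyperplanes of $H^{0,1}(X)$ whose rank is smaller than $\rk H^{0,1}(X)$. In particular, it is determined by the ring $H^{0,\bullet}(X)$.

\subsection{Twisted holomorphic forms}
For $\beta\in H^{0,1}(X)$, let $P_\beta$ be the trivial smooth line bundle with holomorphic structure $\db+\beta$. Then $\Pic^0(X)=H^{0,1}(X)/\Gamma_X$, where $\Gamma_X$ is the lattice of those $\beta$ for which $P_\beta$ is trivial. We put
\[
E^k_\beta=E^k_\beta(X)=\{s\in A_X^{k,0}:(\db+\beta)s=0\}=H^0(X,\Omega^k\otimes P_\beta).
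\]
The connection $d+\beta-\bar\beta$ is flat and unitary. By Hodge theory, conjugation identifies $E^k_\beta$ with the space of harmonic forms representing $H^k(X,P_{-\beta})$.

We recall the usual finite-dimensional model near a point $\gamma\in H^{0,1}(X)$. Let $\cH^{p,\bullet}$ be the harmonic space of $(A_X^{p,\bullet},\db+\gamma)$ and $\Pi$ the orthogonal projection onto it. Let $L$ be the composite of $(\db+\gamma)^*$ with the Green operator. For small $\varepsilon\in H^{0,1}(X)$, acting by exterior multiplication, $1+L\varepsilon$ is invertible on $L^2$-forms, and on smooth forms by elliptic regularity. Set
\[
\iota_\varepsilon=(1+L\varepsilon)^{-1}|_{\cH^{p,\bullet}},\qquad\delta_\varepsilon=\Pi\,\varepsilon\,\iota_\varepsilon=\Pi\,\varepsilon+O(\varepsilon^2).
\]
These maps depend holomorphically on $\varepsilon$, and $\Pi\iota_\varepsilon=\id$. By the homological perturbation lemma,
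\begin{equation}\label{model}
\iota_\varepsilon:(\cH^{p,\bullet},\delta_\varepsilon)\longrightarrow(A_X^{p,\bullet},\db+\gamma+\varepsilon)
\end{equation}
is a quasi-isomorphism of complexes. In degree zero, $s=\Pi s+L(\db+\gamma)s$ gives
\begin{equation}\label{degreezero}
(\db+\gamma+\varepsilon)s=0\iff s=\iota_\varepsilon\Pi s\ \text{ and }\ \delta_\varepsilon\Pi s=0.
\end{equation}
The equivalence \eqref{degreezero} holds equally for families $s$ which are holomorphic or formal in $\varepsilon$. The following observation is due to Green and Lazarsfeld \cite{GL}.

\begin{lemma}\label{GL}
Let $(Z,\gamma)\subseteq H^{0,1}(X)$ be a germ of complex submanifold on which $\dim E^k_\beta$ is constant. Then $\bar\varepsilon\wedge s=0$ for all $\varepsilon\in T_\gamma Z$ and $s\in E^k_\gamma$. If $E^k_\gamma\ne0$, then $\rk T_\gamma Z\le k$.
\end{lemma}
\begin{proof}
Use \eqref{model} at $-\gamma$ with $p=0$. The cohomology in degree $k$ has constant dimension along $-Z$, so $\delta$ vanishes on $\cH^{0,k}$ along $-Z$. Differentiating, we get $\Pi(\varepsilon\wedge\bar s)=0$. But $\bar\varepsilon\wedge s\in E^{k+1}_\gamma$, so $\varepsilon\wedge\bar s$ is harmonic and must vanish. Finally, the covectors annihilating a non-zero $k$-covector form a space of dimension at most $k$.
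\end{proof}

\section{Hilbert spaces of twisted forms}\label{sec2}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $U\subseteq H^{0,1}(X)$ have rank $m\ge1$. We denote by $L^2(X)$ the Hilbert space of square-integrable $(m,0)$-forms, with
\[
\langle s,t\rangle=i^{m^2}\int_Xs\wedge\bar t\wedge\omega^{n-m}.
\]
Let $\cE=\cE^X$ be the sheaf on $U$ of holomorphic maps $s$ with values in $L^2(X)$ such that $s(\beta)\in E^m_\beta$ for all $\beta$. By \eqref{degreezero}, it is locally the kernel of $\delta:\cO\otimes\cH^{m,0}\to\cO\otimes\cH^{m,1}$, so it is coherent. Each $x\in L^2(X)$ defines a sheaf morphism
\[
\ell_x:\cE\to\cO_U,\qquad s\mapsto\langle s(\cdot),x\rangle.
\]

Fix a basis $\beta_1,\dots,\beta_g$ of $U$, with coordinates $b_1,\dots,b_g$, and write $b\beta=\sum b_i\beta_i$. The module of \emph{formal sections} is
\[
\hE=\Big\{s=\sum_Is_Ib^I\in A_X^{m,0}[[b]]:(\db+b\beta)s=0\Big\}.
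\]
By \eqref{degreezero} and flatness of the completion, $\hE=\cE_0\otimes_{\cO_0}\C[[b]]$. Let $D_k$ be the span of the coefficients $s_I$ with $s\in\hE$ and $|I|\le k$. It is finite-dimensional and independent of the basis. We put $D=\bigcup_kD_k$, and denote its closure in $L^2(X)$ by $\fH=\fH_X$.

We shall use the following form of analytic continuation: a morphism $\cE\to\cO_U$ which vanishes on one stalk is zero. This holds because its image is a coherent ideal sheaf on a connected manifold. Since $x\perp\fH$ means that $\ell_x$ vanishes on $\cE_0$, we obtain for every $\gamma\in U$
\begin{equation}\label{span}
x\perp\fH\iff\ell_x\text{ vanishes on }\cE_\gamma.
\end{equation}
In particular, all sections of $\cE$ take values in $\fH$.

\subsection{Detecting the lattice}

\begin{definition}
The subspace $U$ is \emph{admissible} if it is of general type and either $U$ is the Lie algebra of a subtorus of $\Pic^0(X)$, or $\cE\ne0$.
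\end{definition}

We first reduce to the case $n=m$.

\begin{lemma}\label{reduction}
Let $U$ be admissible. There are a compact K\"ahler manifold $N$ of dimension $m$, a modification $\mu:\tilde X\to X$, and a surjective map $q:\tilde X\to N$ with connected fibres, such that $\mu^*U\subseteq q^*H^{0,1}(N)$. Regard $U$ as a subspace of $H^{0,1}(N)$. After rescaling $\omega$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $U\cap\Gamma_N=U\cap\Gamma_X$.
\item $\mu_*q^*:L^2(N)\to L^2(X)$ is isometric and identifies $\cE^N$ with $\cE^X$. Hence it also identifies the formal sections, the spaces $D_k$ and the spaces $\fH$.
\item There is a non-zero class $F_X\in H^{m,m}(X)$, in the subalgebra generated by $U$ and $\bar U$, such that $i^{m^2}[s\wedge\bar t]=\langle s,t\rangle F_X$ for all $s,t\in D$.
\end{enumerate}
If $n=m$, one may take $N=X$.
\end{lemma}
\begin{proof}
The analytic Zariski closure of the image of $U$ in $\Pic^0(X)$ is a subtorus $T$. We claim that its Lie algebra $U'$ has rank $m$. If $U'=U$ there is nothing to prove, so we may assume $\cE\neq0$. By semicontinuity, the minimum $r$ of $\dim E^m_\beta$ on $U$ is then positive. Let it be attained at $\gamma$. The locus where $\dim E^m_\beta\ge r$ is a closed analytic subset of $\Pic^0(X)$, so it contains $T$. Therefore $\dim E^m_\beta=r$ on a neighbourhood of $\gamma$ in $U'$, and the claim follows from Lemma \ref{GL}.

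The induced map from $X$ to the dual torus of $T$ thus has $m$-dimensional image. Let $N$ be a K\"ahler resolution of its Stein factorization, and let $\tilde X$ resolve $X\dashrightarrow N$. Since $\mu$ and $q$ have connected fibres, they are injective on Picard groups, which gives (i).

Rescale $\omega$ so that $\mu^*\omega^{n-m}$ has integral one on the general fibre of $q$. Then $\mu_*q^*$ is isometric, and it maps $E^m_\beta(N)$ into $E^m_\beta(X)$ by Hartogs' theorem. Conversely, let $\beta\in U$ be general and $s\in E^m_\beta(X)$. By Lemma \ref{GL}, $s$ is annihilated by $\bar U$, which spans the cotangent space of $N$ at a general point. Over the regular values of $q$, the form $\mu^*s$ is therefore a holomorphic section of $q^*(K_N\otimes P_\beta)$. It descends, because the fibres are compact and connected. The descended form is square-integrable, so it extends to an element of $E^m_\beta(N)$. By continuity, every section of $\cE^X$ takes values in the closed subspace $\mu_*q^*L^2(N)$ and comes from a section of $\cE^N$. This proves (ii).

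Let $F_X$ be the image under $\mu_*q^*$ of the class of a point. The formula in (iii) holds for all smooth forms $s,t$ on $X$ coming from smooth $(m,0)$-forms on $N$. In particular it holds on $D$. It also holds when $s=t$ is a non-zero product of $m$ elements of $\bar U$, which proves the remaining assertions on $F_X$.
\end{proof}

From now on $\omega$ is normalized as in the lemma. For $\gamma\in U$, let
\[
\cG_\gamma\subseteq\operatorname{Hom}_{\cO_\gamma}(\cE_\gamma,\cO_\gamma)
\]
be the submodule generated by the $\ell_x$ with $x\in\fH$. It depends only on the Hilbert space $\fH$ and on the sheaf $\cE$ of maps into it. The next proposition identifies it with a stalk of a Fourier--Mukai transform. The torsion-freeness of such transforms is familiar from \cite{PP,CJ}; we give the argument in the form we need.

\begin{proposition}\label{lattice}
Let $U$ be admissible. The $j$-th term of the minimal free resolution of $\cG_\gamma$ has rank $h^j(N,K_N\otimes P_\gamma)$. Consequently $\cE\neq0$, and $\cG_\gamma$ has projective dimension at most $m$, with equality if and only if $\gamma\in\Gamma_X$.
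\end{proposition}
\begin{proof}
By Lemma \ref{reduction} we may work on $N$. For $j\ge1$, Serre duality and Hodge theory give
\[
V^j:=\{\beta\in U:H^j(N,K_N\otimes P_\beta)\ne0\}=\{\beta\in U:E^{m-j}_\beta\neq0\}.
\]
By Lemma \ref{GL}, the tangent space at a general point of a component of $V^j$ has rank at most $m-j$. Hence \eqref{codim} yields $\codim_UV^j\ge j+1$.

Let $C_m\to\dots\to C_0$ be the dual of the complex $(\cO_\gamma\otimes\cH^{m,\bullet},\delta)$, and put $G=H_0(C)$. The complex $C$ is minimal, since $\delta_0=0$. The primes $\mathfrak p$ with $H_j(C\otimes k(\mathfrak p))\neq0$ are cut out by the same minors as the germ of $V^j$. For $j\geq1$ they thus have height at least $j+1$. So, at a prime of height $c$, the complex $C_{\mathfrak p}$ is homotopy equivalent to a free complex in degrees $0,\dots,\max(c-1,0)$.

If $H_{>0}(C)$ were non-zero, we could localize at a minimal prime of its support and contradict the Peskine--Szpiro acyclicity lemma. Hence $C$ is the minimal free resolution of $G$. By the Auslander--Buchsbaum formula, $G$ has no associated prime of positive height, so it is torsion-free.

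Now $\cE_\gamma=G^\vee$, and $G$ embeds in $G^{\vee\vee}=\cE_\gamma^\vee$ as the image of $C_0$. Each $\ell_x$ lies in this image, as it is the restriction of $y\mapsto\langle\iota_\varepsilon y,x\rangle$. Since $\Pi\iota_\varepsilon=\id$, the $\ell_x$ with $x\in\cH^{m,0}$ generate the image. Projecting $x$ to $\fH$ does not change $\ell_x$, so $G\simeq\cG_\gamma$.

Finally, $C_m\ne0$ if and only if $P_\gamma$ is trivial. In particular $\cG_0\neq0$, and so $\cE\neq0$.
\end{proof}

\subsection{From isometries to holomorphic maps}
Let $X$ and $Y$ be compact K\"ahler manifolds. Let $U\subseteq H^{0,1}(Y)$, and let $f:U\to H^{0,1}(X)$ be an injective linear map such that $U$ and $f(U)$ are admissible of the same rank $m$. Through $f$, we regard both $\cE^Y$ and $\cE^X$ as sheaves on $U$.

\begin{definition}
An \emph{intertwiner over $f$} is a bounded operator $\Theta:\fH_Y\to\fH_X$ such that $\Theta\cE^Y\subseteq\cE^X$ and $\Theta^*\cE^X\subseteq\cE^Y$.
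\end{definition}

\begin{lemma}\label{continuation}
A bounded operator $\Theta:\fH_Y\to\fH_X$ is an intertwiner as soon as $\Theta$ and $\Theta^*$, applied to coefficients, send formal sections to formal sections.
\end{lemma}
\begin{proof}
Pairing the current $(\db+f\beta)\Theta s(\beta)$ with a fixed test form defines a morphism $\cE^Y\to\cO_U$. Taylor expansion shows that it vanishes on $\cE^Y_0$, so it is zero. By elliptic regularity, $\Theta\cE^Y\subseteq\cE^X$. The same argument applies to $\Theta^*$.
\end{proof}

\begin{proposition}\label{reconstruction}
Suppose that there is an isometric intertwiner $\Theta$ over $f$.
\begin{enumerate}[label=(\roman*)]
\item For every $\gamma$, the module $\cG^Y_\gamma$ is a direct summand of $\cG^X_\gamma$, and the two are isomorphic if $\Theta$ is unitary. Moreover, $f(U\cap\Gamma_Y)\subseteq\Gamma_X$.
\item Assume $U=v^*H^{0,1}(B)$, where $v:Y\to W$ is a map onto a subvariety generating a torus $B$. Then there is a surjective holomorphic map $u:X\to W$ with $u^*=f\circ v^*$ on $H^{0,1}(B)$.
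\end{enumerate}
\end{proposition}
\begin{proof}
We have $\ell_x\circ\Theta=\ell_{\Theta^*x}$ and $\ell_y\circ\Theta^*=\ell_{\Theta y}$. Thus composition with $\Theta^*$ and with $\Theta$ gives maps $\cG^Y_\gamma\to\cG^X_\gamma\to\cG^Y_\gamma$. Their composite is the identity, and they are mutually inverse if $\Theta$ is unitary. If $\cG^Y_\gamma$ has projective dimension $m$, then so does $\cG^X_\gamma$. Hence (i) follows from Proposition \ref{lattice}.

We divide the proof of (ii) into three steps.

\medskip
\noindent\textbf{Step 1: the space $\mathcal I$ of intertwiners over $f$ is finite-dimensional.}
Choose $\gamma\in U$ at which $\dim E^m_\gamma(Y)$ is minimal. By \eqref{degreezero}, every element of $E^m_\gamma(Y)$ is the value of a section of $\cE^Y$. So each $\Xi\in\mathcal I$ restricts to a map $E^m_\gamma(Y)\to E^m_{f\gamma}(X)$ between finite-dimensional spaces.

Suppose that this restriction is zero, and let $S\in\cE^X_\gamma$. Then $\Xi^*S$ is a section of $\cE^Y$ whose values are orthogonal to $E^m_\gamma(Y)=\cH^{m,0}$. It vanishes by \eqref{degreezero}. By \eqref{span}, $\Xi^*=0$. Thus the restriction determines $\Xi$.

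\medskip
\noindent\textbf{Step 2: an equivariant intertwiner.}
By (i), $f\circ v^*$ induces a homomorphism $\Pic^0(B)\to\Pic^0(X)$. Composing its dual with the Albanese map, we obtain $u:X\to B$ with $u^*=f\circ v^*$ on $H^{0,1}(B)$.

The lattice $\Gamma_B$ is the character group of $B$: an element $\lambda$ corresponds to the character $e_\lambda:B\to S^1$ with $(\db+\lambda)e_\lambda=0$. If $s$ is a section of $\cE^Y$, then so is $\beta\mapsto(e_\lambda\circ v)\,s(\beta-\lambda)$. Hence multiplication by $e_\lambda\circ v$ is a unitary operator on $\fH_Y$. The same holds for $e_\lambda\circ u$ on $\fH_X$, and
\[
\Xi\longmapsto(e_\lambda\circ u)\,\Xi\,(e_\lambda\circ v)^{-1}
\]
is an action of $\Gamma_B$ on $\mathcal I$ which preserves the operator norm.

The group is abelian, and $\mathcal I$ is non-zero and finite-dimensional. So there is a common eigenvector $\Xi\neq0$. Its character is unitary, hence of the form $\lambda\mapsto e_\lambda(p)$ for some $p\in B$. After replacing $u$ by $u-p$, we have
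\begin{equation}\label{equivariant}
(h\circ u)\,\Xi=\Xi\,(h\circ v)
\end{equation}
for every character $h$ of $B$.

\medskip
\noindent\textbf{Step 3: the image of $u$.}
By the Stone--Weierstrass theorem, $\fH_X$ and $\fH_Y$ are stable under multiplication by continuous functions on $B$, and \eqref{equivariant} holds for every continuous $h$. Take for $h$ the distance from $W$. Then $(h\circ u)\,\Xi=0$.

Since $\Xi\neq0$, its image contains a non-zero element of some $E^m_{f\beta}(X)$. Such a form is non-zero on a dense subset of $X$. Therefore $h\circ u=0$, that is, $u(X)\subseteq W$. As $\dim u(X)=\rk f(U)=\dim W$, we conclude that $u(X)=W$.
\end{proof}

\subsection{From weak morphisms to isometries}
Let $\varphi:A_Y\dashrightarrow A_X$ be a weak morphism, with $X$ and $Y$ compact K\"ahler. Let $U\subseteq H^{0,1}(Y)$ be admissible of rank $m$, and assume that
\begin{equation}\label{injective}
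\varphi\text{ is injective on the subalgebra of $H^\bullet(Y)$ generated by $U$ and $\bar U$.}
\end{equation}
Define $f,f':U\to H^{0,1}(X)$ by $f\beta=\varphi(\beta)$ and $f'\beta=\overline{\varphi(\bar\beta)}$. By \eqref{injective}, $f(U)$ and $f'(U)$ are of general type and of rank $m$. We use the bases $f\beta_i$ and $f'\beta_i$, and write $\hE^{X,f}$ and $\hE^{X,f'}$ for the corresponding modules of formal sections. The following is the basic invariance statement.

\begin{proposition}\label{transport}
The subspaces $f(U)$ and $f'(U)$ are admissible. There are $\C[[b]]$-linear maps $\Phi:\hE^Y\to\hE^{X,f}$ and $\Phi':\hE^Y\to\hE^{X,f'}$, which coincide if $\varphi$ is real, such that
\begin{equation}\label{classes}
i^{m^2}\big[(\Phi s)_I\wedge\overline{(\Phi't)_J}\big]=\langle s_I,t_J\rangle\,\varphi(F_Y)
\end{equation}
for all $s,t\in\hE^Y$ and all $I,J$. If $f(U)=f'(U)$, there is a constant $c\neq0$ with
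\begin{equation}\label{gram}
\langle(\Phi s)_I,(\Phi't)_J\rangle=c\,\langle s_I,t_J\rangle.
\end{equation}
\end{proposition}
\begin{proof}
Represent $\varphi$ by a roof $A_Y\xleftarrow{\pi}M\xrightarrow{\rho}A_X$ as in \eqref{roof}, and let $K=\ker\pi$. By \eqref{squares}, the forms $\beta_i$ and $\alpha_i:=\bar\beta_i$ lift to closed elements of $M^{0,1}$ and $M^{1,0}$. If $\varphi$ is real, we choose conjugate lifts. Their images in $A_X$ are $f\beta_i$ and $\overline{f'\beta_i}$. Introduce new variables $a_1,\dots,a_g$. In each of the three algebras, write $a\alpha$ and $b\beta$ for the sums formed with these elements.

Since $K$ is $\db$-acyclic, an order by order argument shows that $(K[[b]],\db\pm b\beta)$ is acyclic. Hence $\pi$ is bijective on the cohomology of $\db\pm b\beta$. There are no forms of bidegree $(m,-1)$, so
\[
\hE^Y=H^{m,0}(A_Y[[b]],\db+b\beta),\qquad\hE^{X,f}=H^{m,0}(A_X[[b]],\db+b\beta).
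\]
We define $\Phi=\rho\circ\pi^{-1}$ on these groups. Similarly, the assignment
\[
t\longmapsto t^*=\sum_J\bar t_J\,(-a)^J
\]
identifies $\hE^Y$ and $\hE^{X,f'}$ with the cohomology of $\partial-a\alpha$ in bidegree $(0,m)$. We define $\Phi'$ by $(\Phi't)^*=\rho\,\pi^{-1}(t^*)$. If $\varphi$ is real, conjugation shows that $\Phi'=\Phi$.

Let $s,t\in\hE^Y$. By Lemma \ref{reduction}, their coefficients come from $(m,0)$-forms on a manifold of dimension $m$. So these coefficients are annihilated by $\partial$ and by the $\alpha_i$. With $d_\pm=d\pm(a\alpha+b\beta)$, we therefore have
\[
d_+s=0,\qquad d_-t^*=0.
\]
Lift $s$ to $\tilde s\in M^{m,0}[[a,b]]$. The series $d_+\tilde s$ has coefficients in $K^{m+1,0}\oplus K^{m,1}$, and those of lowest order are $d$-closed. By \eqref{squares}, we can correct $\tilde s$ order by order, using elements of $K^{m,0}$, so that $d_+\tilde s=0$. In the same way we lift $t^*$ to $\tilde t\in M^{0,m}[[a,b]]$ with $d_-\tilde t=0$.

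The coefficient of $a^J$ in $\tilde s$ is $(\db+b\beta)$-closed. For $J\ne0$ it lies in $K[[b]]$, so it is exact, and its image in $A_X^{m,0}[[b]]$ is zero. Hence $\rho(\tilde s)=\Phi s$. Symmetrically, $\rho(\tilde t)=(\Phi't)^*$.

The two twists cancel in the product, so $d(\tilde s\,\tilde t)=0$. The coefficient of $b^I(-a)^J$ in $\tilde s\,\tilde t$ is thus a closed element of $M^{m,m}$. Its images in $A_Y$ and $A_X$ are $s_I\wedge\bar t_J$ and $(\Phi s)_I\wedge\overline{(\Phi't)_J}$. Together with Lemma \ref{reduction}(iii), this proves \eqref{classes}.

We have $\varphi(F_Y)\neq0$ by \eqref{injective}, and $\hE^Y\ne0$ by Proposition \ref{lattice}. Hence $\Phi$ and $\Phi'$ are non-zero, and $f(U)$ and $f'(U)$ are admissible. If they are equal, Lemma \ref{reduction}(iii) for $X$ shows that $\varphi(F_Y)=cF_X$ with $c\neq0$, and \eqref{gram} follows.
\end{proof}

\begin{proposition}\label{realcase}
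If $\varphi$ is real, there is an isometric intertwiner over $f$.
\end{proposition}
\begin{proof}
Here $f=f'$ and $\Phi=\Phi'$, so \eqref{gram} gives $c>0$. It also shows that $s_I\mapsto c^{-1/2}(\Phi s)_I$ extends to a well-defined isometry $\Theta:\fH_Y\to\fH_X$, which preserves formal sections. By Lemma \ref{continuation}, it remains to prove that $\Theta^*S\in\hE^Y$ for every $S\in\hE^{X,f}$.

Let $Y\xleftarrow{\mu}\tilde Y\xrightarrow{q}N$ be given by Lemma \ref{reduction}. The map $\mu^*$ is bijective on $H^{0,\bullet}_{\db}$, hence on the cohomology of $\db-b\beta$ in bidegrees $(0,\bullet)$. Every $\tau\in A_N^{0,m}[[b]]$ is $(\db-b\beta)$-closed. Let $\tau'\in A_X^{0,m}[[b]]$ represent the class $\rho\,\pi^{-1}(\mu^*)^{-1}q^*[\tau]$, and put
\[
\nu(\tau)=i^{m^2}\int_XS\wedge\tau'\wedge\omega^{n-m}\in\C[[b]].
\]
By Stokes' theorem, $\nu$ is a well-defined $\C[[b]]$-linear functional which vanishes on the image of $\db-b\beta$.

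We claim that $\nu(\tau)=i^{m^2}\int_Ns\wedge\tau$ for some $s\in\hE^N$. For $\tau\in A_N^{0,m}$, write $\nu(\tau)=\sum\nu_I(\tau)b^I$. The untwisted Hodge decomposition $\tau=\Pi\tau+\db L\tau$ gives
\[
\nu_I(\tau)=\nu_I(\Pi\tau)+\sum_{i:\,I_i>0}\nu_{I-1_i}(\beta_i\wedge L\tau),
\]
where $1_i$ is the $i$-th unit multi-index. By induction on $|I|$, each $\nu_I$ is represented by a smooth $(m,0)$-form $s_I$. The vanishing of $\nu$ on the image of $\db-b\beta$ then means that $(\db+b\beta)s=0$, which proves the claim.

For $t\in\hE^N=\hE^Y$ and $\tau=\bar t_J$, we may take $\tau'=\overline{(\Phi t)_J}$. Indeed, the coefficient of $(-a)^J$ in the series $\tilde t$ of the previous proof is a $(\db-b\beta)$-closed element with these two images. We obtain $\langle S_I,(\Phi t)_J\rangle=\langle s_I,t_J\rangle$ for all $t$ and $J$. Therefore $\Theta^*S=c^{-1/2}s$.
\end{proof}

For weak equivalences, a polar decomposition makes the reality assumption unnecessary. We allow an additional modification, in order to treat non-K\"ahler manifolds later.

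\begin{proposition}\label{complexcase}
Let $\varphi$ be the composite of a weak equivalence $A_Y\dashrightarrow A_{X_0}$ with the pull-back along a modification $X\to X_0$ of a compact complex manifold $X_0$. Let $U=U_Y\ne0$. Then $f=f'$, and there is a unitary intertwiner over $f$.
\end{proposition}
\begin{proof}
The map $\varphi$ is injective in cohomology, and bijective on $H^{0,\bullet}$ and $H^{\bullet,0}$. By \S\ref{gentype}, $f(U)=f'(U)=U_X$. The maps $\Phi$ and $\Phi'$ are bijective. For the weak equivalence, this holds because quasi-isomorphisms are bijective on the twisted cohomologies used above. For the modification it follows from Hartogs' theorem, since formal sections are compatible systems of holomorphic $m$-forms with values in the vector bundles $(\C[b]/(b)^{k+1},\db+b\beta)$.

Thus the coefficients of the $\Phi s$ span $D^X$, and so do those of the $\Phi't$. By \eqref{gram}, the assignments $s_I\mapsto(\Phi s)_I$ and $t_J\mapsto(\Phi't)_J$ define linear bijections $D^Y\to D^X$. We denote them again by $\Phi$ and $\Phi'$; they map $D^Y_k$ onto $D^X_k$. The operator $Q=\bar c\,\Phi'^{-1}\Phi$ satisfies
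\[
\langle x,Qy\rangle=\langle\Phi x,\Phi y\rangle.
\]
So it is positive and self-adjoint on each $D_k^Y$, and its powers $Q^z$, $z\in\C$, are defined on $D^Y$. Put $h=f'^{-1}f\in\mathrm{GL}(U)$. If formal sections are viewed as formal functions on $U$, then $s\mapsto Q\circ s\circ h^{-1}$ preserves $\hE^Y$.

Let $G_k\subseteq\mathrm{GL}(D_k^Y)\times\mathrm{GL}(U)$ be the algebraic group of pairs which preserve, in this way, the space of $k$-jets of formal sections. For large $k$, its first projection is injective. To see this, fix $0\ne s\in\hE^Y$, of order less than $k$. If $(\id,h_0)\in G_k$, then
\[
(\beta-h_0^{-1}\beta)\wedge s(h_0^{-1}\beta)
\]
has zero $k$-jet in $\beta\in U$. Evaluate at the points of $Y$ where the leading term of $s$ is a non-zero polynomial. We find that every form $\beta-h_0^{-1}\beta$ vanishes on a non-empty open set, so $h_0=\id$.

Hence $G_k$ is isomorphic to an algebraic subgroup of $\mathrm{GL}(D^Y_k)$. This subgroup contains $Q$, which is diagonalizable with positive eigenvalues, so it contains every $Q^z$. We obtain a holomorphic one-parameter group $(Q^z,h_z)\in G_k$ with $h_1=h$. By injectivity, $h_z$ does not depend on $k$, so these pairs preserve $\hE^Y$.

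For $r\in\R$, the operator $Q^{ir}$ extends to a unitary operator on $\fH_Y$. By Lemma \ref{continuation}, it is an intertwiner over $h_{ir}$. By Proposition \ref{reconstruction}(i), $h_{ir}$ preserves the full lattice $U\cap\Gamma_Y$ of $U$. Continuity forces $h_{ir}=\id$, and hence $h_z=\id$ for all $z$. Therefore $f=f'$. The operator $\Theta=\Phi Q^{-1/2}$ is unitary and induces a bijection on formal sections, so Lemma \ref{continuation} concludes the proof.
\end{proof}

\section{Applications in complex geometry}\label{sec3}

We begin with the reconstruction of maps.

\begin{theorem}\label{maps}
Let $X$ and $Y$ be compact K\"ahler manifolds, and let $v:Y\to W$ be a holomorphic map onto a subvariety of general type of a torus $B$. Let $\varphi:A_Y\dashrightarrow A_X$ be a real weak morphism or a weak equivalence. There is a surjective holomorphic map $u:X\to W$ with $u^*=\varphi\circ v^*$ on $H^\bullet(B)$ if and only if $\varphi$ is injective on $v^*H^\bullet(B)$.
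\end{theorem}
\begin{proof}
Surjective maps of compact K\"ahler manifolds are injective in cohomology. So, if $u$ exists, the kernels of $u^*$ and $v^*$ both equal the kernel of the pull-back to a K\"ahler resolution of $W$. The condition is therefore necessary.

For sufficiency, we may assume that $W$ generates $B$. If $\varphi$ is real, apply Propositions \ref{realcase} and \ref{reconstruction} to $U=v^*H^{0,1}(B)$. If $\varphi$ is a weak equivalence, it is enough to treat $W=W_Y$, since $v$ factors through an affine map $B_Y\to B$. In this case apply Propositions \ref{complexcase} and \ref{reconstruction}.

In both cases $u^*=\varphi\circ v^*$ on $H^{0,1}(B)$. Since $f=f'$, the equality also holds on $H^{1,0}(B)$, and hence on $H^\bullet(B)$.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be compact K\"ahler manifolds.
\begin{enumerate}[label=(\roman*)]
\item If $A_X$ and $A_Y$ are weakly equivalent, there is an affine isomorphism $B_X\to B_Y$ which carries $W_X$ onto $W_Y$.
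\item Let $Y$ be a curve of genus at least two. Pull-back is a bijection from the non-constant holomorphic maps $X\to Y$ to the maps $H^\bullet(Y)\to H^\bullet(X)$ which are induced by real weak morphisms and are non-zero on $H^2(Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), $U_X=0$ if and only if $U_Y=0$, and then both tori are points. Otherwise, apply the theorem to the equivalence and to its inverse. This gives affine maps between $B_X$ and $B_Y$ which map each Ueno base onto the other and have mutually inverse linear parts.

In (ii), a ring map which is non-zero on $H^2(Y)$ is injective by Poincar\'e duality. So the theorem applies to the Abel--Jacobi embedding. Two non-constant maps with the same pull-back differ by a translation preserving $Y$. This is an automorphism of $Y$ acting trivially on $H^1(Y)$, hence the identity.
\end{proof}

We now prove the rigidity theorem. Note that $X$ is not assumed to be K\"ahler, and that the equivalence is not assumed to be real.

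\begin{theorem}\label{rigidity}
Let $Y$ be a compact submanifold of dimension $m\ge1$ of a complex torus.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $Y$ is of general type. For every compact complex manifold $X$ and every weak equivalence $\varphi:A_Y\dashrightarrow A_X$, there is a biholomorphism $u:X\to Y$ with $u^*=\varphi$ on $H^1(Y)$.
\item If $Y$ is not of general type, there are uncountably many pairwise non-biholomorphic compact K\"ahler manifolds with the pluripotential homotopy type of $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The manifold $Y$ is projective and embeds in the abelian variety $B=\Alb(Y)$, and $W_Y=Y$. The weak equivalence shows that $X$ is a $\ddbar$-manifold with the same bigraded cohomology ring. In particular, $X$ has dimension $m$ and carries $m$ closed holomorphic one-forms with non-zero product. Its Albanese map is therefore generically finite onto its image, so $X$ has a K\"ahler modification $\tilde X$.

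Propositions \ref{complexcase} and \ref{reconstruction} give a surjective map $\tilde u:\tilde X\to Y$ inducing $\varphi$ on $H^1$. It factors through $\Alb(\tilde X)=\Alb(X)$, so it descends to $u:X\to Y$.

We show that $u$ has degree one. The intertwiner of Proposition \ref{complexcase} is unitary, so $\cG^Y_\gamma\simeq\cG^{\tilde X}_\gamma$ for all $\gamma$. By Proposition \ref{lattice} and Serre duality, the injective maps
\[
\tilde u^*:H^j(Y,P)\to H^j(\tilde X,\tilde u^*P),\qquad P\in\Pic^0(B),
\]
have source and target of equal dimension. Hence the cone $\mathcal C$ of $\cO_Y\to R\tilde u_*\cO_{\tilde X}$ satisfies $R\Gamma(B,\mathcal C\otimes P)=0$ for all $P$. The Fourier--Mukai transform is an equivalence \cite{Muk}, so $\mathcal C=0$. Thus $u$ is bimeromorphic.

Let $Z$ be the divisor of the Jacobian determinant of $u$. Its image has codimension at least two, so $u_*[Z]=0$. Since $u_*u^*=\id$ and $b_2(X)=b_2(Y)$, the map $u_*$ is injective on $H^2(X)$, and $[Z]=0$. By the $\ddbar$-Lemma, the current of integration along $Z$ equals $i\ddbar\psi$ for a real distribution $\psi$. Then $\psi$ is plurisubharmonic, hence constant, and $Z=0$. So $u$ is an unramified covering of degree one.

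(ii) The identity component $\Sigma$ of the stabilizer of $Y$ has dimension $e>0$. The projection $Y\to W=Y/\Sigma$ is a principal bundle, and $W$ is a point or a manifold of general type. Choose holomorphic one-forms $\theta_1,\dots,\theta_e$ on the ambient torus which restrict to a basis on $\Sigma$. The cbba morphism
\[
A_W\otimes\Lambda(\theta_1,\dots,\theta_e,\bar\theta_1,\dots,\bar\theta_e)\longrightarrow A_Y
\]
is bijective on de Rham cohomology by the Leray--Hirsch theorem. Both sides satisfy the $\ddbar$-Lemma, so it is a quasi-isomorphism. The same cbba is quasi-isomorphic to $A_{W\times T}$ for every torus $T$ of dimension $e$. Finally, $W\times T$ determines $T=\operatorname{Aut}^0(W\times T)$.
\end{proof}

\begin{remark}
Theorems \ref{maps} and \ref{rigidity} identify $\varphi$ with $u^*$ on the stated cohomology groups. We do not claim that the two agree as morphisms in the homotopy category.
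\end{remark}

For a curve, the formal sections and their products can already be read from the fundamental group. Let $G_Y$ be the real unipotent completion of $\pi_1(Y,y)$, with the mixed Hodge structure of Morgan and Hain \cite{Hai87}. Let $\mathbb V$ be a unipotent variation of real mixed Hodge structure on $Y$. By \cite{CH,Hai15}, the natural map
\begin{equation}\label{groupcoh}
H^k(G_Y,\mathbb V_y)\longrightarrow H^k(Y,\mathbb V)
\end{equation}
is a morphism of mixed Hodge structures, bijective for $k\le1$ and injective for $k=2$. It is compatible with cup products.

\begin{theorem}\label{malcev}
Let $(X,x)$ and $(Y,y)$ be pointed compact Riemann surfaces of genus at least two. For every isomorphism $G_X\simeq G_Y$ of groups with real mixed Hodge structure, there is a biholomorphism $X\to Y$ inducing the same map on $H_1$.
\end{theorem}
\begin{proof}
Take $U=H^{0,1}(Y)$ and $\alpha_i=\bar\beta_i$. Regard $a_i,b_i$ as the basis of $H_1(Y,\C)$ dual to $\alpha_i,\beta_i$. These elements have types $(-1,0)$ and $(0,-1)$, and $\bar a_i=b_i$. The ring
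\[
R_k=\C[a,b]/(a,b)^{k+1}
\]
thus carries a split real mixed Hodge structure. On the trivial bundle with fibre $R_k$, the real flat connections $d_\pm=d\pm(a\alpha+b\beta)$ define unipotent variations $\mathbb V_k^\pm$. A loop acts by multiplication by the exponential of $\mp$ its class in $H_1$. So their fibres are $G_Y$-modules constructed functorially from $G_Y$. The same is true of the projections $\mathbb V^\pm_{k+1}\to\mathbb V^\pm_k$, of the product $\mathbb V^+_k\otimes\mathbb V^-_k\to R_k$, and of the isomorphism $\mathbb V_k^+\simeq\mathbb V_k^-$ induced by $-\id$ on $H_1$.

The subcomplex $F^1$ of $(A_Y\otimes R_k,d_+)$ is
\[
A_Y^{1,\bullet}\otimes\C[b]/(b)^{k+1},\quad\text{with differential }\db+b\beta.
\]
By strictness of the Hodge filtration,
\[
\varprojlim_kF^1H^1(Y,\mathbb V_k^+)=\hE^Y.
\]
Conjugation, followed by $\mathbb V^+_k\simeq\mathbb V^-_k$, sends $t$ to $t^*$. The cup product of $s$ and $t^*$ is $\sum[s_I\wedge\bar t_J]\,b^I(-a)^J$. Moreover, \eqref{groupcoh} is bijective in degree two for constant coefficients, since $H^2(Y)$ is generated by $H^1(Y)$.

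An isomorphism $G_X\simeq G_Y$ therefore induces bijections $f:H^{0,1}(Y)\to H^{0,1}(X)$ and $\Phi:\hE^Y\to\hE^{X,f}$ which satisfy \eqref{gram} with $\Phi'=\Phi$. It follows that $c>0$ and that $c^{-1/2}\Phi$ defines a unitary operator $\fH_Y\to\fH_X$. This is an intertwiner by Lemma \ref{continuation}. Proposition \ref{reconstruction} gives a surjective map $X\to Y$ inducing $f$. The two curves have the same genus, so it is a biholomorphism by the Riemann--Hurwitz formula.
\end{proof}

We finally return to strong formality. Let $x,y,z$ be closed forms of pure type with $x\wedge y=\ddbar w$ and $y\wedge z=0$. Up to a non-zero constant, their triple ABC-Massey product \cite{AT} is the class of $w\wedge z$ in $H_A/([x]H_A+H_A[z])$. Such products vanish on strongly formal manifolds \cite[Proposition 4.4]{MS}. The positivity argument below is adapted from \cite{PSZ24}, where it is used for curves.

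\begin{theorem}\label{formal}
Let $X$ be a compact K\"ahler manifold whose triple ABC-Massey products all vanish, for instance a strongly formal one. Then $H^{\bullet,0}(X)$ is free over $\bigwedge H^{1,0}(X)$. In particular, the Albanese map of $X$ is surjective, and $\chi(\cO_X)=0$ unless $b_1(X)=0$.
\end{theorem}
\begin{proof}
By \cite{AAH}, a finite-dimensional graded module over a complex exterior algebra is free if multiplication by each non-zero linear form makes it an exact complex. Suppose that $(H^{\bullet,0}(X),\alpha\wedge)$ is not exact in degree $p$, for some $0\neq\alpha\in H^{1,0}(X)$. Then $p\ge1$, and there is a holomorphic $p$-form $s\ne0$ with $\alpha\wedge s=0$ which is $L^2$-orthogonal to $\alpha\wedge H^{p-1,0}(X)$.

Let $n=\dim X$. The orthogonality says that $[\bar\alpha\wedge s\wedge\omega^{n-p}]$ pairs trivially with $H^{0,p-1}(X)$, so this class is zero. Hence $[\bar\alpha\wedge s]$ is zero if $p=n$, and primitive if $p<n$. Its product with its conjugate vanishes, because $\alpha\wedge s=0$. By the Hodge--Riemann relations, it is zero in both cases.

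Write $\bar\alpha\wedge s=\ddbar w$ with $w\in A_X^{p-1,0}$. The form $\bar\alpha\wedge s$ is non-zero, so $\partial w\ne0$. The product $\langle\bar\alpha,s,\alpha\rangle_{ABC}$ is represented by $w\wedge\alpha$, with indeterminacy $H^{p-1,0}(X)\wedge\alpha$. Integration against $\bar s\wedge\omega^{n-p}$ annihilates the indeterminacy, whereas Stokes' theorem gives
\[
\int_Xw\wedge\alpha\wedge\bar s\wedge\omega^{n-p}=\pm\int_X\partial w\wedge\overline{\partial w}\wedge\omega^{n-p}\neq0.
\]
This contradicts the hypothesis, so the module is free.

A non-zero free module is faithful. Thus the product of a basis of $H^{1,0}(X)$ is non-zero, and the Albanese map is surjective. If $H^{1,0}(X)\neq0$, exactness gives $\chi(\cO_X)=\sum(-1)^ph^{p,0}(X)=0$.
\end{proof}

\begin{corollary}
A surface of general type is strongly formal if and only if its first Betti number vanishes.
\end{corollary}
\begin{proof}
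Such a surface has $\chi(\cO)>0$, so the condition is necessary by Theorem \ref{formal}. Conversely, a compact K\"ahler surface with $b_1=0$ has cohomology of complete intersection type, so it is strongly formal by \cite[Theorem 3.5]{Ste}; see also \cite{Rub}.
\end{proof}

\end{document}
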